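\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\title{The linear relations between ray class theta functions and their Virasoro identities}
\author{Claude}
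\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relations of Taormina and Wilson between ray class theta functions of two imaginary quadratic fields are extended to conductors which need not be self-conjugate. Together with conjugation and change of conductor, the extended relations generate all linear relations between ray class theta functions of imaginary quadratic fields. The original ones do not. Every pair of fields is shown to give infinitely many quadratic identities between unitary minimal Virasoro characters, which answers a question of those authors. On the other hand, $m=3$ and $m=4$ are the only nontrivial levels at which all the characters can be rewritten as quadratic expressions belonging to other fields.
\end{abstract}

\section{Introduction}

Taormina \cite{Ta} expressed the unitary minimal Virasoro characters of levels $3$ and $4$ as quadratic forms in characters of other levels, and asked what happens at higher levels. Taormina and Wilson \cite{TW} traced these identities to the pairs of fields $\Q(\sqrt{-2}),\Q(\sqrt{-1})$ and $\Q(\sqrt{-30}),\Q(\sqrt{-10})$. Their main result \cite[Theorem 4.3]{TW} is a relation
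\begin{equation}\label{TWrel}
\theta(A_F[J];d)-\theta(S_F[J];d)=\theta(A'_{F'}[J'];d)-\theta(S'_{F'}[J'];d)
\end{equation}
between ray class theta functions of two imaginary quadratic fields $K$ and $K'$. The conductors $F,F'$ must be \emph{admissible}: self-conjugate, divisible by the conductors of $KK'/K$ and $KK'/K'$, and of matching norms. It is natural to ask whether there are further relations. Also, \cite{TW} ends by leaving open whether any other pair of fields leads to Virasoro identities.

We determine all the relations. Theorem \ref{main} extends (\ref{TWrel}) to a larger class of conductors, and Theorem \ref{complete} says that nothing is then missing, whatever the number of fields, the conductors and the scale factors. We next show that each of these relations becomes a quadratic Virasoro identity at infinitely many scale factors (Theorem \ref{vir}), subject to a bound on the conductors at $2$ when $\sqrt2\in KK'$. It follows that \emph{every} pair of fields gives infinitely many identities (Corollary \ref{every}). Finally, knowing all the relations allows us to exclude identities. Those in which one side is linear in the characters, as in \cite{Ta}, exist only for a finite-dimensional space of combinations (Theorem \ref{finite}). They cover a whole level $m\ge3$ only when $m=3$ or $4$ (Theorem \ref{levels}). The last step in the proof of Theorem \ref{levels}, and nothing else in the paper, uses the zero-free half-plane of the recent preprint \cite{OA}.

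The equality of $L$-functions of characters of different quadratic fields is classical. It goes back to Hecke \cite{He}, was explained in general by Shintani \cite{Sh} and Cohen \cite{Co}, and is studied further in \cite{LR,PD}. Lemma \ref{induce} recalls this theory, and Fourier inversion of it is the method of \cite{TW}. Lemma \ref{indep} is a case of the known linear independence of $L$-functions (compare \cite{KMP}). Spaces of theta series of binary lattices of a given discriminant are described by Kani \cite{Ka2}, three-term relations by Saha and Hanke \cite{SH}, and the passage from cosets to ray classes in \cite{TW,Ok}. Further bilinear identities between minimal characters were obtained from product formulae by Bytsko and Fring \cite{BF}. The idea of raising the level by a Pell equation is taken from \cite[\S5.3]{TW}.

Section 2 collects what we need about the three kinds of theta function involved. The relations are stated, proved and illustrated in Section 3. Section 4 converts them into Virasoro identities, and Section 5 treats the identities with a linear side.

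\section{Virasoro, ray class and coset theta functions}

We use class field theory and Chebotarev's theorem freely; see \cite{La}.

\subsection{Virasoro characters}

For a level $m\ge2$ put $M=m(m+1)$ and $u=2m+1$. Let $\cG_m$ be the space of even functions $g$ on $\Z/2M$ with $g(uy)=-g(y)$. If neither $m$ nor $m+1$ divides $y$, there is a unique $g_y\in\cG_m$ with support $\{\pm y,\pm uy\}$ and $g_y(y)=1$. These functions span $\cG_m$. Up to sign, the unitary minimal characters of level $m$ are the series
\[
\frac1{2\eta}\sum_{n\in\Z}g_y(n)q^{n^2/4M},\qquad\text{where}\quad
\eta=\frac12\sum_{x\in\Z}\leg{12}{x}q^{x^2/24},\quad q=e^{2\pi i\tau}.
\]
Their span is stable under $\tau\mapsto-1/\tau$. The only character of level $2$ is $1$. For $p\mid M$, let $\iota_p\in\Z/2M$ be $-1$ modulo the $p$-part of $2M$ and $1$ modulo the rest. Then
\begin{equation}\label{signs}
u=\prod_{p\mid m+1}\iota_p,\qquad -u=\prod_{p\mid m}\iota_p .
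\end{equation}

To a product of two characters, of levels $m$ and $m'$, we attach the field
\[
K(m,m')=\Q\bigl(\sqrt{-m(m+1)m'(m'+1)}\bigr).
\]
We write $\cQ_K$ for the span of all products whose field is $K$.

\subsection{Ray class theta functions}

Let $K$ be an imaginary quadratic field of discriminant $\Delta$. Norms to $\Q$ are denoted by $\N$. For an integral ideal $F$, let $\cC_F$ be the ray class group with conductor $F$. For $x\in\cC_F$ and real $d>0$ put
\[
\theta(x;d)=\sum_{I\in x,\ I\subset\cO_K}q^{\N(I)/d}.
\]
The theta function of a set of classes is the sum over its members. We write $\Theta_K$ for the complex span of all the $\theta(x;d)$.

A ray class character $\chi$ is always taken to be primitive, with conductor $F_\chi$, and $\chi^\gamma(I)=\chi(\bar I)$. If $F_\chi\mid F$, put
\[
\theta_F(\chi;d)=\sum_{x\in\cC_F}\chi(x)\theta(x;d),\qquad \theta(\chi;d)=\theta_{F_\chi}(\chi;d).
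\]
The two-dimensional Galois representation $\rho=\Ind\chi$ of $\Q$ has conductor $|\Delta|\N(F_\chi)$. If $L(\rho,s)=\sum a_\rho(n)n^{-s}$, then $\theta(\chi;d)=\sum a_\rho(n)q^{n/d}$, so we also call this series $\theta(\rho;d)$.

\begin{Lemma}\label{indep}
The series $\theta(\rho;d)$ belonging to distinct pairs $(\rho,d)$ are linearly independent. Here $\rho$ is taken up to isomorphism, may be reducible, and may come from any imaginary quadratic field.
\end{Lemma}

\begin{proof}
Take a nontrivial finite relation with coefficients $c_{\rho,d}$, and let $d_0$ be the largest $d$ in it. Let $n$ be a product of distinct large primes. For $d<d_0$ in the relation, $nd/d_0$ is not an integer. Hence $\sum_\rho c_{\rho,d_0}a_\rho(n)=0$. Let $G$ be a finite Galois group through which all the $\rho$ factor. By Chebotarev's theorem,
\[
\sum_\rho c_{\rho,d_0}\tr\rho(g_1)\cdots\tr\rho(g_j)=0
\]
for all $j\ge0$ and $g_i\in G$. These products are distinct characters of the free monoid on $G$, so Dedekind's lemma gives a contradiction.
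\end{proof}

\subsection{Coset theta functions}

Let $\A$ be the ring of finite ad\`eles of $K$. Write $K^1$ and $\A^1$ for the groups of elements of norm $1$ in $K$ and $\A$. Each element of $\A^1$ is $z/\bar z$ for some $z\in\A^\times$. The ray class characters are the characters of the profinite group $\A^\times/K^\times$. A finite combination of characteristic functions of lattice cosets in $K$ is the same thing as a locally constant, compactly supported function $\varphi$ on $\A$. For $c>0$ put
\[
\vartheta(\varphi;c)=\sum_{z\in K}\varphi(z)q^{c\N(z)}.
\]
For $z\in\A^\times$, let $\|z\|$ be the norm of the corresponding ideal. For rational $n>0$ define
\[
a_n(z)=\sum_{\alpha\in K^\times,\ \|\alpha z\|=n}\varphi(\alpha z).
\]
Since $\varphi$ is invariant under an open subgroup of $\A^\times$, these are all functions on one ray class group. We expand them as $a_n=\sum_\chi \hat a_n(\chi)\chi^{-1}$.

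\begin{Lemma}\label{tate}
If $\varphi(0)=0$, then $\vartheta(\varphi;c)=\sum_\chi\sum_n\hat a_n(\chi)q^{cn}$. For each $\chi$ the inner sum is a finite combination of series $\theta(\chi;d)$.
\end{Lemma}

\begin{proof}
The coefficient of $q^{cn}$ is $a_n(1)$, which gives the formula. Up to a constant, $\sum_n\hat a_n(\chi)n^{-s}$ is Tate's integral $\int_{\A^\times}\varphi(z)\chi(z)\|z\|^{-s}d^\times z$. This is $L(\chi,s)$ times a finite combination of terms $t^{-s}$ with $t>0$ rational.
\end{proof}

The form $y^2/4m(m+1)+y'^2/4m'(m'+1)$ is a multiple of the norm form of $K(m,m')$. So the lemma shows that
\begin{equation}\label{incl}
\eta^2\cQ_K\subset\Theta_K .
\end{equation}

\section{The relations between ray class theta functions}

In this section and the next, $K=\Q(\sqrt{-D})$ and $K'=\Q(\sqrt{-D'})$ are distinct fields, with $D,D'$ positive and squarefree. Their discriminants are $\Delta$ and $\Delta'$. We put $L=KK'$ and $K''=\Q(\sqrt{DD'})$. A dash on a symbol defined for $K$ means that the two fields are to be exchanged.

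\subsection{Balanced conductors and the two main theorems}

Let $\psi$ be the quadratic ray class character of $K$ belonging to $L/K$. Thus $\psi(H)=\leg{\Delta'}{\N H}$ for $H$ prime to $\Delta'$. For any integral ideal $F$ of $K$, define subsets of $\cC_F$ by
\[
A_F=\{[H/\bar H]:\psi(H)=1\},\qquad S_F=\{[H/\bar H]:\psi(H)=-1\},
\]
where $H$ runs over the fractional ideals prime to $\Delta'\N(F)$. Then $A_F$ is a subgroup and $S_F$ is a coset with $S_F^2=A_F$. The sets do not change if $H$ is made to avoid finitely many more primes.

\begin{Definition}
An integral ideal $F$ of $K$ is \emph{balanced} if, for each prime $p=P\bar P$ which splits in $K$, its exponents $a,b$ at $P,\bar P$ satisfy
\[
a=b\ge\ord_p\Delta'\qquad\text{or}\qquad\max(a,b)=\ord_p\Delta'.
\]
For a positive integer $N$, let $\cF_N$ be the set of balanced $F$ with $|\Delta|\N(F)=N$.
\end{Definition}

When $\cF_N$ is not empty, its members are described prime by prime as follows. At a prime which does not split, $F$ is determined by its norm. At a split prime put $e=\ord_pN$ and $c=\ord_p\Delta'$. The exponents are then
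\begin{equation}\label{local}
(e/2,e/2)\quad\text{if } e\ge2c,\qquad (c,e-c)\ \text{ or }\ (e-c,c)\quad\text{if } c\le e<2c.
\end{equation}

\begin{Theorem}\label{main}
Suppose that $\cF_N$ and $\cF'_N$ are not empty. Let $I$ be an integral ideal of $L$ prime to $N^2/\Delta\Delta'$, and let $J,J'$ be its norms to $K,K'$. Then, for all $d>0$,
\begin{equation}\label{rel}
\frac1{|\cF_N|}\sum_{F\in\cF_N}\bigl(\theta(A_F[J];d)-\theta(S_F[J];d)\bigr)
=\frac1{|\cF'_N|}\sum_{F'\in\cF'_N}\bigl(\theta(A'_{F'}[J'];d)-\theta(S'_{F'}[J'];d)\bigr).
\end{equation}
\end{Theorem}

If $(F,F')$ is admissible in the sense of \cite{TW}, then $|\Delta|\N(F)=|\Delta'|\N(F')$. Taking this number as $N$, we have $\cF_N=\{F\}$ and $\cF'_N=\{F'\}$, and (\ref{rel}) is (\ref{TWrel}).

There are also two \emph{elementary relations} within one field. For $x\in\cC_F$ and a prime ideal $P$,
\begin{align}
\theta(x;d)&=\theta(\bar x;d),\label{E1}\\
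\theta(x;d)&=\sum_{y\in\cC_{FP},\ y\mapsto x}\theta(y;d)+\theta\bigl(x[P]^{-1};d/\N P\bigr),\label{E2}
\end{align}
where $\bar x\in\cC_{\bar F}$, and the last term of (\ref{E2}) is omitted if $P\mid F$.

\begin{Theorem}\label{complete}
Every finite linear relation between ray class theta functions of imaginary quadratic fields, with arbitrary conductors and scale factors, is a linear combination of the relations (\ref{rel}), (\ref{E1}) and (\ref{E2}). This is false if (\ref{rel}) is restricted to admissible pairs.
\end{Theorem}

Here a relation is an element of the vector space with basis the symbols $(K,F,x,d)$ which gives the zero series. The generators have rational coefficients, so the theorem holds over $\Q$ as well as over $\mathbb C$.

\subsection{Characters and induced representations}

Let $X$ be the set of ray class characters of $K$ with $\chi/\chi^\gamma=\psi$, and let $X_F$ consist of those with $F_\chi\mid F$. Write $G_E$ for the absolute Galois group of a field $E$. Let $R$ be the set of isomorphism classes of irreducible two-dimensional Artin representations $\rho$ of $G_\Q$ on which $G_L$ acts by a scalar character $\lambda_\rho$. Let $R_N$ consist of those whose conductor divides $N$.

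\begin{Lemma}\label{induce}
(i) Induction maps $X$ onto $R$, with fibres $\{\chi,\chi^\gamma\}$ of size two. If $\rho=\Ind\chi$, then $\lambda_\rho$ is $\chi$ composed with the norm from $L$ to $K$, and $\lambda_\rho$ determines $\rho$. The same holds for $X'$.

(ii) A representation induced both from a character of $K$ and from a character of $K'$ lies in $R$. It is induced from no third imaginary quadratic field.
\end{Lemma}

\begin{proof}
(i) For $\chi\in X$, the characters $\chi$ and $\chi^\gamma$ are distinct and agree on $G_L$. So $\Ind\chi\in R$. Conversely, for $\rho\in R$ the group $\rho(G_K)$ is abelian, because it is cyclic modulo scalars. It is not scalar, because $\rho$ is irreducible. Thus $\rho|G_K=\chi\oplus\chi^\gamma$, where $\chi$ and $\chi^\gamma$ are the two extensions of $\lambda_\rho$ to $G_K$. Hence $\chi\in X$ and $\rho=\Ind\chi$.

(ii) The trace vanishes outside $G_K\cap G_{K'}=G_L$, which has index $4$. Its mean square is at least $1$ and its absolute value is at most $2$. So the mean square is $1$ and the absolute value is $2$ throughout $G_L$. This says that $\rho\in R$. It also shows that $\rho$ determines $L$, which has only two imaginary quadratic subfields.
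\end{proof}

\begin{Lemma}\label{partition}
If $\cF_N$ is not empty, then the sets $X_F$ with $F\in\cF_N$ have equal size and partition $\{\chi\in X:\Ind\chi\in R_N\}$.
\end{Lemma}

\begin{proof}
Let $\chi\in X$ and let $p=P\bar P$ be split. The local components of $\chi$ at $P$ and $\bar P$ are characters of $\Q_p^\times$. Their ratio is the local character of $K'/\Q$, whose conductor has exponent $c=\ord_p\Delta'$. Hence $F_\chi$ is balanced. A balanced pair of exponents with sum at most $e$ lies below exactly one of the pairs in (\ref{local}). This gives the partition.

Let $\epsilon_p$ be the $p$-part of the Dirichlet character $\leg{\Delta'}{\cdot}$. Multiplication by $\epsilon_p\circ\N$ preserves $X$, exchanges the exponents of $F_\chi$ at $P$ and $\bar P$, and leaves the other exponents alone. So the sizes are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The members of $X_F$ are the characters of $\cC_F$ which are $1$ on $A_F$ and $-1$ on $S_F$. Thus $X_F$ is empty exactly when $A_F=S_F$, and both sides of (\ref{rel}) vanish if $R_N$ is empty. Otherwise, orthogonality gives
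\begin{equation}\label{fourier}
\theta(A_F[J];d)-\theta(S_F[J];d)=\frac1{|X_F|}\sum_{\chi\in X_F}\chi(J)^{-1}\theta_F(\chi;d).
\end{equation}
Take $F\in\cF_N$ and $\chi\in X_F$, and put $\rho=\Ind\chi$. Then $\chi(J)=\lambda_\rho(I)$. The Dirichlet series of $\theta_F(\chi;1)$ is $L(\chi,s)$ without the Euler factors at the prime ideals dividing $F$. We examine it at each $p$, putting $e_p=\max(\ord_p\Delta,\ord_p\Delta')$.

If $\ord_pN>e_p$, then every prime above $p$ divides $F$, by (\ref{local}) in the split case and by the norm otherwise. The whole Euler factor of $L(\rho,s)$ at $p$ is then removed. Now suppose that $\ord_pN=e_p$. The conductor of $\rho$ divides $N$ and is divisible by $\Delta$ and $\Delta'$, so it too has exponent $e_p$. Therefore $F$ and $F_\chi$ agree at $p$, and nothing is removed.

Let $\theta_N(\rho;d)$ be the series obtained from $\theta(\rho;d)$ by removing the Euler factors at all $p$ with $\ord_pN>e_p$. By Lemma \ref{partition}, the left side of (\ref{rel}) is
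\begin{equation}\label{common}
\frac1{|R_N|}\sum_{\rho\in R_N}\lambda_\rho(I)^{-1}\theta_N(\rho;d).
\end{equation}
This expression is symmetric in $K$ and $K'$.
\end{proof}

By (\ref{common}) and Lemma \ref{indep}, the two sides of (\ref{rel}) are nonzero exactly when $R_N$ is not empty.

\begin{proof}[Proof of the first assertion of Theorem \ref{complete}]
We work with formal symbols modulo the elementary relations. The symbols $\theta_F(\chi;d)$ span this space. In terms of them, the elementary relations read
\begin{equation}\label{Echi}
\theta_F(\chi;d)=\theta_{\bar F}(\chi^\gamma;d),\qquad
\theta_{FP}(\chi;d)=\theta_F(\chi;d)-\chi(P)\theta_F(\chi;d/\N P),
\end{equation}
with the last term omitted if $P\mid F$. So the space is spanned by the primitive symbols $\theta(\chi;d)=\theta(\chi^\gamma;d)$. Within one field, $\Ind\chi$ determines $\{\chi,\chi^\gamma\}$. By Lemmas \ref{indep} and \ref{induce}, the remaining relations are therefore spanned by
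\begin{equation}\label{basic}
\theta(\chi;d)-\theta(\chi';d),\qquad \chi\in X,\quad\chi'\in X',\quad \Ind\chi=\Ind\chi'=\rho,
\end{equation}
as $(K,K')$ varies.

Take $N$ to be the conductor of $\rho$, so that $F_\chi\in\cF_N$ and $F_{\chi'}\in\cF'_N$. The reduction of each side of (\ref{rel}) to (\ref{common}), written with the characters of its own field, used only (\ref{Echi}). The characters $\lambda_\sigma$ for $\sigma\in R_N$ are distinct, and so are linearly independent functions of $I$. A combination of the relations (\ref{rel}) thus isolates the term $\sigma=\rho$. No Euler factor is lost in this term, so it is (\ref{basic}).
\end{proof}

\subsection{A relation not obtainable from admissible pairs}

Take $K=\Q(\sqrt{-39})$, $K'=\Q(\sqrt{-3})$, $N=39$ and $I=\cO_L$. Then $\cF_N=\{\cO_K\}$, and the class group of $K$ is cyclic of order $4$. The set $\cF'_N$ consists of the two primes above $13$, each with a ray class group of order $2$. After multiplication by $2$, (\ref{rel}) reads
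\begin{equation}\label{ex}
\sum_{x,y\in\Z}\bigl(q^{x^2+xy+10y^2}-q^{3x^2+3xy+4y^2}\bigr)=\frac13\sum_{x,y\in\Z}\leg{x+3y}{13}q^{x^2-xy+y^2}.
\end{equation}
Both sides begin $2(q-q^3-q^4+q^9+q^{12}-q^{13}+\cdots)$.

This example proves the second assertion of Theorem \ref{complete}. Let $\chi_0,\chi_0^\gamma$ be the class group characters of $K$ of order $4$. Both are $-1$ on the prime $P_{13}$ of norm $13$. Put $s=\pi i/\log13$, and define a linear form on the symbols by
\[
\theta_F(\chi;d)\longmapsto d^s\prod_{P\mid F}\bigl(1-\chi(P)\N(P)^{-s}\bigr)\qquad(\chi=\chi_0,\chi_0^\gamma),
\]
and by zero for all other characters of all fields. It kills (\ref{Echi}), and it kills every symbol with $P_{13}\mid F$. By (\ref{fourier}), the characters $\chi_0,\chi_0^\gamma$ occur in (\ref{TWrel}) only for the present pair of fields. For this pair, admissibility requires $13\mid F'$, and hence $P_{13}\mid F$. So the form kills every relation (\ref{TWrel}). It does not kill (\ref{ex}).

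\section{Virasoro identities for every pair of fields}

A nonzero element of $\cQ_K\cap\cQ_{K'}$ is an identity between two nonzero quadratic forms in unitary minimal characters, one belonging to $K$ and the other to $K'$.

\begin{Theorem}\label{vir}
Fix $N$ and $I$ as in Theorem \ref{main}. If $K''=\Q(\sqrt2)$, assume that the parts above $2$ of the ideals in $\cF_N$ and $\cF'_N$ divide $8$. Then there are infinitely many rational $d>0$ for which the common value of (\ref{rel}) lies in $\eta^2(\cQ_K\cap\cQ_{K'})$.
\end{Theorem}

\begin{Corollary}\label{every}
For any two distinct imaginary quadratic fields $K$ and $K'$, the space $\cQ_K\cap\cQ_{K'}$ has infinite dimension.
\end{Corollary}

Pell equations supply levels for which $m(m+1)$ is as divisible as we like. The difficulty is the sign condition $g(uy)=-g(y)$. We shall meet it at auxiliary primes inserted in the scale factor. Since the two fields share the scale factor, the primes inserted for $K$ alter the Pell equations for $K'$, and conversely. The two choices are made together by a counting argument.

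\subsection{The Pell equation}

Let $k>1$ be squarefree. The positive integers $m$ with $m(m+1)\in k\Z^2$ are $m_1<m_2<\cdots$, where
\[
2m_n+1+2\sqrt{m_n(m_n+1)}=\varepsilon^n
\]
and $\varepsilon$ is the least unit greater than $1$ of norm $1$ in $\Z[2\sqrt k]$. Following Legendre, write $m_1=ax^2$ and $m_1+1=by^2$ with $ab=k$. We put $b(k)=b$. For an odd prime $r$,
\begin{equation}\label{legendre}
r\mid a\ \Longrightarrow\ \leg br=1,\qquad r\mid b\ \Longrightarrow\ \leg{-a}r=1.
\end{equation}

Put $\xi_2=1$. For odd $p$ choose $\xi_p\in\Z_p^\times$ with $-\xi_p$ not a square. We call $p$ \emph{tame} for an element of $\Q_p^\times$ if that element has odd valuation or lies in $\xi_p\Q_p^{\times2}$.

If $2$ is tame for $k$, then $b(k)\ne1$. Indeed $k\equiv1$ or $2\pmod4$, so $y^2-kx^2=1$ would force $x$ to be even. Then $y+x\sqrt k$ would be a square root of $\varepsilon$ of norm $1$ in $\Z[2\sqrt k]$.

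Fix an integer $h\ge2$. We call a prime $\ell$ \emph{deep} for $k$ if
\[
\ell\equiv\pm1\pmod{2^h},\qquad\leg{-k}\ell=1,\qquad\leg{b(k)}\ell=-1.
\]

\begin{Lemma}\label{pell}
Let $\ell$ be deep for $k$, and let a finite set of odd primes tame for $k$ be given. There are levels $m$ with $m(m+1)\in k\Z^2$ such that $m+1$ is divisible by any prescribed power of $\ell$, while $m$ is divisible by $2^{2h-1}$ and by any prescribed powers of the given primes.
\end{Lemma}

\begin{proof}
For $p\nmid2k$, the elements of norm $1$ in $\Z[\sqrt k]/p$ form a cyclic group of order $p-\leg kp$. If $p$ is tame, this order is twice an odd number. If $p$ is odd and divides $k$, then $\varepsilon^2\equiv1$ modulo $(p,\sqrt k)$. So $\varepsilon^2$ has odd order modulo every power of an odd tame prime.

At $\ell$, the order of the cyclic group is divisible by $2^h$. Suppose that $\varepsilon=\delta^2$ in this group. Then $4by^2=\tr\varepsilon+2\equiv(\tr\delta)^2$, so $\ell\mid y$. This gives $\leg{-a}\ell=1$, and therefore $\leg b\ell=\leg{-k}\ell=1$, a contradiction. Hence the order of $\varepsilon$ modulo each power of $\ell$ is $2^j$ times an odd number, for a fixed $j\ge h$.

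Take $m=m_n$, where $n$ is $2^{j-1}$ times a sufficiently divisible odd number. Then $\varepsilon^n$ is $-1$ modulo the prescribed power of $\ell$, and $1$ modulo the other prescribed powers. Finally, $m_{2i}=4m_i(m_i+1)$ gives $\ord_2m\ge2j-1$.
\end{proof}

\subsection{Choice of the scale factor}

Let $S$ be a finite set of primes containing the divisors of $2DD'$. Let $f\ge3$ be an integer which is even if $D$ and $D'$ are both even, and odd otherwise. Assume that $h=2$ if $K''=\Q(\sqrt2)$.

\begin{Lemma}\label{scale}
There are infinitely many rational $c>0$ with $\ord_2c=-f$ for which the following statement holds for $K$, and its counterpart holds for $K'$.

There are $v\in\cO_K$ prime to $S$, and primes $\ell_1,\ell_2\notin S$, possibly equal, with these properties. Let $k_1,k_2$ be the squarefree parts of $c\N(v)$ and $cD\N(v)$. Let $\Sigma$ consist of $S$ and the primes occurring in $c$ or $\N(v)$. Then for $j=1,2$:
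\begin{enumerate}
\item[(i)] $\ell_j$ splits in $K$, is inert in $K'$, and divides $\N(v)$ exactly once;
\item[(ii)] $k_j>1$, the prime $\ell_j$ is deep for $k_j$, and every other prime of $\Sigma$ is tame for $k_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All the auxiliary rational primes used in the construction are distinct and outside $S$. Let $\mu$ be an integer divisible by $8$ and $2^h$ whose prime divisors are those of $S$.

\medskip\noindent(a) \emph{Ray classes.} Let $E$ be the maximal real subfield of the $2^h$-th cyclotomic field. It has no quadratic subfield if $h=2$, and only $\Q(\sqrt2)$ otherwise. Since $E$ is the maximal real subfield of $KE$, we have $K''\not\subset KE$. So there are primes $\ell\equiv\pm1\pmod{2^h}$ which split in $K$ and are inert in $K'$. Fix the ray class $C$ modulo $\mu$ of a prime of $K$ above such an $\ell$. The norms of all primes of degree one in $C$ are congruent modulo $\mu$, and have these same properties. Put $e=1$ if they are $1$ modulo $4$, and $e=2$ otherwise. Define $C'$ and $e'$ likewise.

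We shall take
\[
c=c_0\lambda\lambda',\qquad\lambda=\ell_1\cdots\ell_e,\qquad\lambda'=\ell'_1\cdots\ell'_{e'},
\]
where the $\ell_j$ and $\ell'_j$ are norms of primes in $C$ and $C'$. If $e=1$ we put $\ell_2=\ell_1$, and similarly if $e'=1$.

For $p\in S$, we prescribe the class of $c$ in $\Q_p^\times/\Q_p^{\times2}$ to be $\xi_p$, $\xi_pD$, $\xi_pD'$ or $p$, according as $p$ divides both $D$ and $D'$, only $D$, only $D'$, or neither. Then $p$ is tame for $c$, $cD$ and $cD'$. The prescription is compatible with $\ord_2c=-f$. Since $\lambda\lambda'$ is known modulo $\mu$, we can secure it now, by taking $c_0$ to be a positive $S$-unit times a suitable prime $p_0$. There are infinitely many choices of $p_0$, and they will give infinitely many $c$.

\medskip\noindent(b) \emph{Blocks.} Let $W\subset\Q^\times/\Q^{\times2}$ be generated by $-1$, $S$ and $p_0$. A \emph{block} for $K$ is a list of split prime ideals $\mathfrak r_i$, of norms $r_i$, such that:
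\begin{itemize}
\item every character of $W$ trivial on $-D$ is $\leg{\cdot}{r_i}$ for some $i$;
\item $r_1$ and $r_2$ both give the trivial character;
\item $C^e\prod_i[\mathfrak r_i]$ is the trivial ray class modulo $\mu$.
\end{itemize}
The first two conditions can be met by Dirichlet's theorem, and the third by adding one more prime. Choose twelve blocks for $K$ and twelve for $K'$.

Let $\sigma$ run over all assignments of a sign $\sigma(r,j)$ to each $r$ in the blocks for $K$ and each $j\le e$. For each $\sigma$, choose $\ell_1,\dots,\ell_e$ as in (a) with
\[
\leg r{\ell_j}=\sigma(r,j),\qquad\leg{p_0}{\ell_j}=1,\qquad\leg{\ell_j}{r'_i}=(-1)^{\delta_{ij}}\quad(i=1,2),
\]
the last condition being imposed for every block for $K'$. These are congruences on $\ell_j$ modulo primes outside $S$. They can be met in the class $C$, because the norm is surjective on units modulo an unramified prime. Then choose $\ell'_1,\dots,\ell'_{e'}$ for each $\sigma'$ in the same way, asking also that $\leg{\ell'_j}\ell=1$ for all the $\ell$ already chosen. By reciprocity, $\leg\ell{\ell'}$ is also independent of $\sigma$ and $\sigma'$.

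Given $\sigma$, $\sigma'$ and a block for $K$, let $v\equiv1\pmod\mu$ generate the product of the block with the $e$ chosen primes of $C$. Then $\N(v)=\lambda\prod r_i$ is a square in $\Q_p$ for each $p\in S$. The numbers $k_1,k_2$ are the squarefree parts of
\[
c_0\lambda'\prod r_i\qquad\text{and}\qquad Dc_0\lambda'\prod r_i.
\]
In particular \emph{they do not depend on $\sigma$}. Property (i) holds, and every prime of $\Sigma$ not dividing $\lambda$ is tame for both $k_1$ and $k_2$. Put $b_j=b(k_j)$. It is enough to arrange that
\begin{equation}\label{wanted}
\leg{-k_j}{\ell_j}=1,\qquad\leg{b_j}{\ell_j}=-1\qquad(j=1,2).
\end{equation}
Indeed, if $e=2$ then $\leg D{\ell_j}=-1$, so (\ref{wanted}) also makes $\ell_1$ tame for $k_2$ and $\ell_2$ tame for $k_1$.

\medskip\noindent(c) \emph{One block.} Fix $\sigma'$ and a block. We show that (\ref{wanted}) holds for at least $1/16$ of the assignments of signs on that block. Let $W_1$ be generated by $W$ and the prime factors of $\lambda'$. The symbols $\leg w{\ell_j}$ for $w\in W_1$ do not depend on $\sigma$. An element of $W_1$ which is a square modulo $r_1$ and $r_2$ lies in $W$. Hence it lies in $\langle-D\rangle$ if it is a square modulo every $r_i$, and in $\langle-1,D\rangle$ if it is a square modulo every $r_i\equiv1\pmod4$.

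Each $b_j$ is divisible by some, but not all, of the $r_i$. If it were divisible by none, (\ref{legendre}) would give $b_j\in\langle-D\rangle$, so $b_j=1$. This is impossible, because $2$ is tame for $k_j$. If it were divisible by all, (\ref{legendre}) would give $-k_j/b_j\in\langle-D\rangle$, so $k_j/b_j=D$. Then $\ell'_1\mid b_j$, and $-D$ would be a square modulo $\ell'_1$. This is impossible, because $\ell'_1$ is inert in $K$.

Regard (\ref{wanted}) as affine equations over $\mathbb F_2$ in the signs $\sigma(r_i,j)$. If $e=2$, the previous paragraph shows that the four equations have independent linear parts. If $e=1$, then $-1$ and $D$ are squares modulo $\ell_1$, and there are three equations, for $-k_1$, $b_1$ and $b_2$. Their linear parts can be dependent only if $w=b_1b_2$ or $w=-k_1b_1b_2$ lies in $W_1$. The equations are then consistent provided that $\leg w{\ell_1}=1$. Let $r_i\equiv1\pmod4$, so that $-1$ and $D$ are squares in $\Q_{r_i}$. By (\ref{legendre}), each of $-k_1,b_1,b_2$ is $1$ or $k_1$ modulo squares in that field. Since $w$ has even valuation at $r_i$, it is a square there. Thus $w\in\langle-1,D\rangle$, and $\leg w{\ell_1}=1$.

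\medskip\noindent(d) \emph{Counting.} For each $\sigma'$, the proportion of $\sigma$ for which all twelve blocks for $K$ fail is at most $(15/16)^{12}<1/2$. The same is true with the fields exchanged. So some pair $(\sigma,\sigma')$ succeeds for both fields.
\end{proof}

\subsection{Construction of the identities}

\begin{proof}[Proof of Theorem \ref{vir}]
Changing $I$ within its ray class, we may assume that it is prime to $2N$. Represent each class in $A_F[J]$ and $S_F[J]$ by an ideal $\mathfrak a=JH/\bar H$ with $H$ prime to $2N$. All these ideals have norm $\N(I)$. The integral ideals in $[\mathfrak a]$ are the $z\mathfrak a$, where $z\ne0$ runs over the coset
\[
\{z\in\mathfrak a^{-1}:\ \ord_P(z-1)\ge\ord_PF\text{ for all }P\mid F\}.
\]
Each arises as many times as there are units congruent to $1$ modulo $F$. So the left side of (\ref{rel}) is $\vartheta(\varphi;c)$, where $c=\N(I)/d$ and $\varphi$ is a fixed combination of these cosets. Any terms with $z=0$ cancel, as $|A_F|=|S_F|$. Write the right side as $\vartheta(\varphi';c)$ in the same way.

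Let $S$ contain the divisors of $2N$ and the primes below all the ideals just used. Choose $f$ of the required parity so that the parts above $2$ of all $F$ and $F'$ divide $2^f$. If $K''=\Q(\sqrt2)$, exactly one of $D,D'$ is even, and we take $f=3$, $h=2$. Otherwise we take $h=f$. In both cases $2h-1\ge f$. Let $c$ be given by Lemma \ref{scale}. By symmetry it suffices to prove that $\vartheta(\varphi;c)\in\eta^2\cQ_K$.

Write $\cO_p=\cO_K\otimes\Z_p$. At $\ell\in\{\ell_1,\ell_2\}$, the component of $\varphi$ is the characteristic function of $\cO_\ell$. Replacing $\cO_\ell$ by $(v/\bar v)\cO_\ell$ multiplies each $\mathfrak a$ by $\bar{\mathfrak l}/\mathfrak l$, where $\mathfrak l$ is the prime above $\ell$ dividing $v$. Since $\psi(\bar{\mathfrak l})=-1$, this exchanges $A_F$ and $S_F$, and so changes the sign of the theta function. Therefore $\vartheta(\varphi;c)=\vartheta(\varphi^*;c)$, where $\varphi^*$ is obtained from $\varphi$ by using the component
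\begin{equation}\label{odd}
\tfrac12\bigl(\mathbf 1_{\cO_\ell}-\mathbf 1_{(v/\bar v)\cO_\ell}\bigr)
\end{equation}
at each $\ell\in\{\ell_1,\ell_2\}$.

Take the orthogonal basis $v_1=v$, $v_2=v\sqrt{-D}$ of $K$, and put $\kappa_j=c\N(v_j)$. Lemma \ref{pell}, applied to $k_j$, gives a level $m_j$ such that $2^f\mid m_j$, a high power of $\ell_j$ divides $m_j+1$, and high powers of the other odd primes of $\Sigma$ divide $m_j$. Put $M_j=m_j(m_j+1)$. Then $4M_j\kappa_j=s_j^2$ with $s_j$ rational. With $w_j=v_j/s_j$ we have
\[
c\N(y_1w_1+y_2w_2)=\frac{y_1^2}{4M_1}+\frac{y_2^2}{4M_2}.
\]

We claim that $G(y_1,y_2)=\varphi^*(y_1w_1+y_2w_2)$ is supported on integers and has period $2M_j$ in $y_j$. This is a local question, and we note that $2M_jw_j=\pm\sqrt{M_j/\kappa_j}\,v_j$. For $p\notin\Sigma$, the $\kappa_j$ are units and $\cO_p=\Z_pv_1+\Z_pv_2$, so the claim holds. For odd $p\in\Sigma$ it holds because the $M_j$ are highly divisible by $p$. At $2$, the function $\varphi^*$ is periodic modulo $2^f\cO_2$ and is supported in $\cO_2\subset\frac12(\Z_2v_1+\Z_2v_2)$. Since $\ord_2\kappa_j$ is $-f$ or $1-f$, we have
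\[
\ord_2s_j\ge1,\qquad\ord_2\sqrt{M_j/\kappa_j}\ge f-\tfrac12.
\]
The second valuation is an integer, so it is at least $f$. This proves the claim.

By (\ref{signs}), multiplying $y_j$ by $2m_j+1$ amounts to applying the reflection which negates $v_j$ at each prime dividing $m_j+1$. These primes are $\ell_j$ and some primes outside $\Sigma$. The reflection is $z\mapsto\pm(v/\bar v)\bar z$. It preserves $\cO_p$ for $p\notin\Sigma$, and it exchanges the two lattices in (\ref{odd}). Thus $G$ changes sign. Averaging $G$ over $(\pm y_1,\pm y_2)$ does not alter the theta function, and gives an element of $\cG_{m_1}\otimes\cG_{m_2}$. As $K(m_1,m_2)=K$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{every}]
We first find $\chi\in X$ which is trivial on $U=1+8\cO_2$. On id\`eles, $\psi(z)$ is the product of the Hilbert symbols $(z_p\bar z_p,\Delta')_p$. So $z/\bar z\mapsto\psi(z)$ is a well-defined character of the compact group $\A^1/K^1$. If $t\in U$ has norm $1$, then $t=(1+t)/(1+\bar t)$, and
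\[
\N(1+t)=4-\N(1-t)\in4+64\Z_2
\]
is a square. The character is therefore trivial on $U\cap\A^1$. Also $K^\times\cap\A^1U=K^1$, as one sees by taking norms at an odd prime. So the character extends to the closed subgroup $\A^1UK^\times/K^\times$, trivially on $U$, and then to $\A^\times/K^\times$. Any such extension is a suitable $\chi$.

Let $N$ be the conductor of $\Ind\chi$. If $K''=\Q(\sqrt2)$, we label the fields beforehand so that $D$ is odd. Then $\ord_2N\le8$ and $\ord_2\Delta'=3$, and the hypothesis of Theorem \ref{vir} holds for both fields. Since $R_N$ is not empty, (\ref{common}) is nonzero. Different scale factors give different leading exponents, and so give independent series.
\end{proof}

\section{Identities with a linear side}

A character of level $m$ lies in $\cQ_K$ for $K=K(2,m)$. We call a combination of characters of levels $m$ with $K(2,m)=K$ \emph{transferable} if it lies in $\sum_{K'\ne K}\cQ_{K'}$. Let $\cT_K$ be the space of such combinations. The identities of \cite{Ta} show that all characters of levels $3$ and $4$ are transferable.

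\begin{Theorem}\label{finite}
The space $\bigoplus_K\cT_K$ has finite dimension. Only finitely many unitary minimal characters are transferable.
\end{Theorem}

\begin{Theorem}\label{levels}
For $m\ge3$, all the characters of level $m$ are transferable if and only if $m=3$ or $m=4$.
\end{Theorem}

\subsection{A necessary condition}

Let $M$ be a positive integer, $\omega=\sqrt{-M/6}$ and $K=\Q(\omega)$. For an even function $g$ on $\Z/2M$, define a function on $\A$, supported on $\hat\Z+\hat\Z\omega$, by
\[
\varphi_g(y+x\omega)=\leg{12}xg(y).
\]
Then $\vartheta(\varphi_g;1/4M)=2\eta\sum_yg(y)q^{y^2/4M}$. Every element of $\eta^2\cT_K$ has this form for some $M$. Put
\[
\Phi_g(z)=\sum_{\alpha\in K^1}\varphi_g(\alpha z)\qquad(z\in\A^\times).
\]

\begin{Lemma}\label{square}
Suppose that $\eta^{-1}\sum g(y)q^{y^2/4M}$ is transferable, and let $w\in K^1(\A^1)^2$.

(i) $\Phi_g(wz)=\Phi_g(z)$ for all $z\in\A^\times$.

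(ii) If $\varphi_g(wz)=\varphi_{g^*}(z)$ for all $z\in\A$, with $g^*$ even, then $g^*=g$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{tate} to $\varphi_g$. Since $\varphi_g(\bar z)=\varphi_g(z)$, we have $\hat a_n(\chi)=\hat a_n(\chi^\gamma)$. Unless $\chi/\chi^\gamma$ has order $2$, Lemma \ref{induce} shows that $\Ind\chi$ comes from no other imaginary quadratic field. In that case (\ref{incl}) and Lemma \ref{indep} force $\hat a_n(\chi)=0$ for all $n$. The remaining characters are trivial on $(\A^1)^2$. As $\Phi_g(z)=a_{\|z\|}(z)$, this proves (i).

For $z\in K^\times$, the number $\Phi_g(z)$ is the coefficient of $q^{\N(z)}$ in $\vartheta(\varphi_g;1)$. So in (ii) the functions $\varphi_g$ and $\varphi_{g^*}$ have the same theta function, and $g^*=g$.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $g$ as in Lemma \ref{square}, and an integer $y\ne0$ with $g(y)\ne0$. Put $\omega_1=\omega/y$ and $\nu=-\omega_1^2$, and let $n$ be the numerator of $\nu$. The exponent $y^2/4M=1/24\nu$ has denominator dividing $24n$. Let $\cO$ be the order of $K$ which is $\Z_p[\omega_1]$ at each $p\mid n$ and maximal elsewhere. Its discriminant is divisible by $n$ and by $\Delta$. We show that this discriminant is bounded.

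Define $z=y(1+x\omega_1)\in\A^\times$ as follows. If $\ord_p\nu\ne0$, take $x_p=1$. If $\ord_p\nu=0$, take $x_p=0$ for $p\ge5$, and for $p=2,3$ take a unit $x_p$ such that $1+\nu x_p^2$ divides $24$ in $\Z_p$. Then $\varphi_g(z)\ne0$.

Suppose that $t\in\A^1$ and $\varphi_g(tz)\ne0$. Then $t_p(1+x_p\omega_1)=A+B\omega_1$ with $B\in\Z_p$. If $\ord_p\nu\ge0$, the norm shows that $A\in\Z_p$, and so $24t_p\in\Z_p[\omega_1]$. If $\ord_p\nu<0$, then $t_p(1+\omega_1^{-1})=B+A\omega_1^{-1}$ has integral trace and norm, and $1+\omega_1^{-1}$ is a unit. So $t_p$ is integral. In all cases $24t\in\hat\cO$.

If the discriminant exceeds $4\cdot24^2$ in absolute value, then $K^1\cap\frac1{24}\cO=\{\pm1\}$. Hence $\Phi_g(z)=2\varphi_g(z)\ne0$. Apply Lemma \ref{square}(i) with $w=(\beta/\bar\beta)^2$, where $\beta\in\A^\times$. It gives $\alpha\in K^1$ with $24\alpha w\in\hat\cO$. Thus every fourth power in $\Pic\cO$ contains an integral ideal of index $24^2$, and the number of fourth powers is bounded. By genus theory, $|\Pic\cO|\ll_\epsilon|\operatorname{disc}\cO|^\epsilon$. Siegel's lower bound for class numbers now bounds the discriminant.

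So only finitely many $\cT_K$ are nonzero. For each of them there is a fixed $M_K$ such that every element of $\cT_K$ is $\eta^{-1}\sum_{y\in\Z}g(y)q^{y^2/4M_K}$, with $g$ even and periodic. Write $g(y)=\sum_{\xi\in\Q/\Z}\hat g(\xi)e^{2\pi i\xi y}$. By Poisson summation, $\tau\mapsto-1/\tau$ takes this element to a nonzero constant times $\eta^{-1}\sum_{\xi\in\Q}\hat g(\xi)q^{M_K\xi^2}$. The result is again in $\cT_K$. Hence $\hat g(\xi)=0$ unless $2M_K\xi\in\Z$, and $g$ has period $2M_K$. This bounds the dimension.

A nonzero element of $\eta\cT_K$ therefore has $\gg\sqrt{T/M_K}$ exponents up to $T$, as $T\to\infty$. For $\eta$ times a character of level $m$, the number is $\ll\sqrt T/m$. So the level of a transferable character is bounded.
\end{proof}

\subsection{The levels $m\ge5$}

Recall that $n$ is \emph{idoneal} if $\Pic\Z[\sqrt{-n}]$ is killed by $2$.

\begin{Proposition}\label{idoneal}
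If $m\ge5$ and all characters of level $m$ are transferable, then $3m(m+1)/2$ is an idoneal number greater than $1848$.
\end{Proposition}

\begin{proof}
Put $M=m(m+1)$ and $\nu=M/6=-\omega^2$. Let $n=\nu$ if $3\mid M$, and $n=9\nu=3M/2$ otherwise. Put $\cO=\Z[\sqrt{-n}]$, and now let $\cO_p$ denote its completions. Then $\Z+\Z\omega$ is an invertible $\cO$-ideal and $\cO^\times=\{\pm1\}$. Lemma \ref{square} applies to every $g\in\cG_m$. An element of $\A^1$ specified at one prime is understood to be $1$ at the others.

\medskip\noindent(a) \emph{Three local obstructions.} We apply Lemma \ref{square}(ii) to $g_1$, with $w=t^2$.

Suppose that $n\equiv1\pmod4$. There is $t=A+B\omega\in\cO_2$ of norm $1$ with $A\in\{0,2\}$, and $t^2\equiv-1\pmod4$. Hence $g_1(y)=-g_1(\iota_2y)$, so $\iota_2=\pm u$. Since $\ord_2M=1$, (\ref{signs}) says that $m$ or $m+1$ is $2$. This is false.

Suppose that $3\mid M$ and $n\equiv1\pmod3$. Then $t=\omega/\sqrt n\in\cO_3$ has norm $1$ and square $-1$. In the same way $\iota_3=\pm u$, so $m$ or $m+1$ is $3$. This too is false.

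Suppose that $8\mid n$. Take $t=A+\omega\in\cO_2$ with $A^2=1-\nu$. Then $t^2=1-2\nu+2A\omega$ preserves the parities of $x$ and $y$. When both are odd, it fixes $y$ modulo $2M\Z_2$ and adds $2$ to $x$ modulo $4$. This gives the contradiction $g_1=-g_1$.

The first two cases include $m=5$ and $m=6$. From now on $m\ge7$.

\medskip\noindent(b) \emph{The class group is killed by $4$.} Define $z\in\A^\times$ by $z_p=1$ for $p\ge5$. For $p=2,3$, take $z_p=\omega$ if $\ord_p(1+\nu)>0$, and $z_p=1+\omega$ otherwise. Then $z\hat\cO=\hat\Z+\hat\Z\omega$. The choice $z_p=\omega$ occurs only when $\ord_pM=1$. So neither $m$ nor $m+1$ divides the coordinate $y$ of $z$, and $\varphi_g(z)\ne0$ for $g=g_y$.

If $t\in\A^1$ and $\varphi_g(tz)\ne0$, then $t\in\hat\cO$, and so $t\in\hat\cO^\times$. It follows that $\Phi_g(tz)=2\varphi_g(tz)$ for $t\in\A^1\cap\hat\cO^\times$. Lemma \ref{square}(i) then gives
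\begin{equation}\label{units}
(\A^1)^2\subset K^1\hat\cO^\times.
\end{equation}
Applying this to $(\beta/\bar\beta)^2$, we see that $\Pic\cO$ is killed by $4$.

Suppose that $3\mid M$. If $3\mid n$, take $t=A+\omega\in\cO_3$ with $A^2=1-n$ and $A\equiv1\pmod3$. The coordinate $x$ of $t^2z$ is divisible by $3$, so $\Phi_g(t^2z)=0\ne\Phi_g(z)$. If $n\equiv2\pmod3$, then $3$ splits, and the fourth power of a prime above it gives $A^2+nB^2=81$ with $B\ne0$. The possible $n\le81$ are $26$, $35$ and $77$. The first two give no solution, and the third was excluded in (a). So $3\nmid M$, and $n=3M/2\ge84$.

If $n\equiv3\pmod8$, then $|\Pic\cO|$ is three times the class number of discriminant $-n$, which is impossible. If $n\equiv7\pmod8$, then $2$ splits in the order of discriminant $-n$, whose class group is a quotient of $\Pic\cO$. This gives $A^2+nB^2=64$ with $B\ne0$, which is also impossible. We conclude that
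\begin{equation}\label{left}
n=3M/2,\qquad\ord_2n\in\{1,2\},\qquad m\equiv4\text{ or }7\pmod{12}.
\end{equation}

\medskip\noindent(c) \emph{The possible signs.} Let $\beta\in\A^\times$. By (\ref{units}), there is $w=A+B\sqrt{-n}\in\hat\cO^\times$ in $K^1(\beta/\bar\beta)^2$. We have $A^2+nB^2=1$. For odd $p\mid n$, define $s_p=\pm1$ by $A\equiv s_p\pmod{n\Z_p}$. At $2$, the number $B$ is even by (\ref{left}). Changing the sign of $w$ if necessary, we assume that $A\equiv1\pmod4$, and put $s_2=1$. Then
\begin{equation}\label{two}
A-1\in2n(B/2)^2\Z_2^\times\qquad\text{in }\Z_2.
\end{equation}
Let $\epsilon\in\{0,1\}$ be the parity of $B/2$, and let $s$ be the product of the $\iota_p$ with $p\mid M$ and $s_p=-1$. From
\[
w(y+x\omega)=(Ay-BMx/2)+(Ax+3By)\omega
\]
and Lemma \ref{square}(ii), we obtain
\begin{equation}\label{functional}
g(y)=s_3(-1)^{\epsilon y}g\bigl(sy+\epsilon M(y+1)\bigr)\qquad(g\in\cG_m).
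\end{equation}
Taking $g=g_1$ and $y=1$ gives $s\in\{\pm1,\pm u\}$. Taking $g=g_2$ and $y=2$ gives $2s+\epsilon M\equiv2s'\pmod{2M}$ for some $s'\in\{\pm1,\pm u\}$. If $\epsilon=1$, this forces $ss'=\iota_2$ and $\ord_2M=2$. Then $m$ or $m+1$ is $4$, which is false. So $\epsilon=0$.

Let $m_0$ be the odd one of $m$ and $m+1$. By (\ref{functional}) for $g_1$, there are two possibilities. Either $s_p=1$ for all $p\mid n$, or $s_p=-1$ exactly when $p\mid3m_0$.

\medskip\noindent(d) \emph{The class group is killed by $2$.} We compute the spinor norm of $w$. By Hilbert's Theorem 90, $w=\delta/\bar\delta$ with $\delta=\alpha\beta^2$ and $\alpha\in K^\times$. Up to a factor in $\Q_p^\times$, the component $\delta_p$ is:
\begin{itemize}
\item a unit of $\cO_p$, if $p\nmid n$;
\item the unit $(1+w_p)/2$, if $s_p=1$; its norm $(1+A)/2$ is a square, by (\ref{two}) when $p=2$;
\item $\sqrt{-n}\,(1-w_p)/2$, if $s_p=-1$; its norm is $n$ times a square.
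\end{itemize}
At every $p$, the norm of $\delta_p$ is the positive rational number $\N(\alpha)$ times a square.

In the second possibility of (c), the valuations show that $\N(\alpha)\in3m_0\Q^{\times2}$. At $2$ we then find $m_0\equiv3\pmod8$, so $m_0=m$ by (\ref{left}). At each $p\mid m$ we find that $n/3m=(m+1)/2$ is a square, so $\leg2p=1$. This contradicts $m\equiv3\pmod8$. Therefore all $s_p$ are $1$, and $\delta\in\Q^\times\hat\cO^\times$. So $\beta^2$ has trivial class in $\Pic\cO$, and $n$ is idoneal.

The values $n\le1848$ allowed by (\ref{left}) with $m\ge7$ are $84$, $570$ and $1218$. The reduced forms $(5,2,17)$, $(7,4,82)$ and $(23,2,53)$ are not ambiguous, so none of these values is idoneal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
The cases $m=3,4$ are the identities of \cite{Ta}. Their quadratic sides belong to $K(4,4)=\Q(\sqrt{-1})$ and $K(3,5)=\Q(\sqrt{-10})$, while $K(2,3)=\Q(\sqrt{-2})$ and $K(2,4)=\Q(\sqrt{-30})$.

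For the converse we quote three results. First, an idoneal number greater than $1848$ can exist only if some imaginary quadratic field with $|\Delta|>5460$ has class group killed by $2$; see \cite{Ka1}. Second, there is no such field provided that no $L$-function of an imaginary quadratic character with $|\Delta|>5460$ vanishes in the interval $1-1/(4\log|\Delta|)\le s<1$; see \cite{We} and \cite[Theorem 2 and \S3]{EKN}. Third, no Dirichlet $L$-function vanishes for $\operatorname{Re}s>11/12$ \cite{OA}. This half-plane contains the intervals in question, so Proposition \ref{idoneal} excludes every $m\ge5$.
\end{proof}

Without \cite{OA}, there are at most two idoneal numbers beyond $1848$ \cite{We,Ka1}, and hence at most two further levels.

\section{Conclusions}

Once admissible conductors are replaced by averages over balanced ones, the relations of Taormina and Wilson and the two elementary relations account for all linear dependence between ray class theta functions of imaginary quadratic fields. By (\ref{incl}), they account in particular for every quadratic identity between unitary minimal Virasoro characters. Such identities link every pair of fields. What is special about Taormina's examples is that one side is linear and runs over a whole level.

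The hypothesis at $2$ in Theorem \ref{vir}, for $K''=\Q(\sqrt2)$, has not been removed. It arises because a prime which splits in $K$ and is inert in $K'$ is then $\pm3$ modulo $8$. It does not affect Corollary \ref{every} or the other theorems. We have also not computed the finite-dimensional space of Theorem \ref{finite}, or the least levels at which a given pair of fields produces an identity.

\begin{thebibliography}{99}
\bibitem{BF} A.G. Bytsko and A. Fring, Factorized combinations of Virasoro characters, Commun. Math. Phys. 209 (2000) 179--205.
\bibitem{Co} H. Cohen, $q$-identities for Maass waveforms, Invent. Math. 91 (1988) 409--422.
\bibitem{EKN} A.-S. Elsenhans, J. Kl\"uners and F. Nicolae, Imaginary quadratic number fields with class groups of small exponent, arXiv:1803.02056.
\bibitem{He} E. Hecke, Zur Theorie der elliptischen Modulfunktionen, Math. Ann. 97 (1927) 210--242.
\bibitem{KMP} J. Kaczorowski, G. Molteni and A. Perelli, Linear independence in the Selberg class, C. R. Math. Acad. Sci. Soc. R. Can. 21 (1999) 28--32.
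\bibitem{Ka1} E. Kani, Idoneal numbers and some generalizations, Ann. Sci. Math. Qu\'ebec 35 (2011) 197--227.
\bibitem{Ka2} E. Kani, The space of binary theta series, Ann. Sci. Math. Qu\'ebec 36 (2012) 501--534.
\bibitem{La} S. Lang, \emph{Algebraic Number Theory}, 2nd ed., Springer, 1994.
\bibitem{LR} W.-C.W. Li and Z. Rudnick, Pair arithmetical equivalence for quadratic fields, arXiv:2007.13147.
\bibitem{Ok} R. Okano, Theta functions of binary quadratic forms with congruence conditions as ray class theta functions, SUT J. Math. 57 (2021) 1--15.
\bibitem{OA} OpenAI, The Quasi-Riemann Hypothesis (alternate 11/12 proof), preprint, October 2026, github.com/openai/math.
\bibitem{PD} L. Perryman-Deskins, An explicit Cohen-style threefield identity, arXiv:2508.12152.
\bibitem{SH} R. Saha and J. Hanke, On three-term linear relations for theta series of positive-definite binary quadratic forms, arXiv:2307.00747.
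\bibitem{Sh} T. Shintani, On certain ray class invariants of real quadratic fields, J. Math. Soc. Japan 30 (1978) 139--167.
\bibitem{Ta} A. Taormina, New identities between unitary minimal Virasoro characters, arXiv:hep-th/9309074.
\bibitem{TW} A. Taormina and S.M.J. Wilson, Virasoro character identities and Artin L-functions, arXiv:physics/9706004.
\bibitem{We} P.J. Weinberger, Exponents of the class groups of complex quadratic fields, Acta Arith. 22 (1973) 117--124.
\end{thebibliography}

\end{document}
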